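\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Star method for panchromatic colorings of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} A coloring of the vertices of a hypergraph is
\emph{panchromatic} if no edge misses a color. We give a short proof of a theorem
of Akhmejanova and Balogh, in the following slightly stronger form: for
$2\le r\le\sqrt{\frac{n}{100\ln n}}$, an $n$-uniform hypergraph with at most
$\frac{1}{9r^2}\left(\frac{n}{\ln n}\right)^{\frac{r-1}{r}}\left(\frac{r}{r-1}\right)^{n}$
edges has a panchromatic $r$-coloring. We split the vertices at random into $r-1$
ordered parts, give color $j$ to the first vertex of each edge in part $j$, and
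give color $r$ to everything else.

\section{Introduction and related work}

Let $H=(V,E)$ be a finite hypergraph that is $n$-uniform, meaning that all its edges
have $n\ge2$ vertices. A map $V\to\{1,\ldots,r\}$ is a \emph{panchromatic
$r$-coloring} if it takes all $r$ values on each edge. The study of such colorings
goes back to Erd\H{o}s and Lov\'asz \cite{EL}. Following Kostochka \cite{Kost}, we
write $p(n,r)$ for the least number of edges in an $n$-uniform hypergraph with no
panchromatic $r$-coloring.

For $r=2$ this is the problem of property $B$. In 2000, Radhakrishnan and
Srinivasan \cite{RS} showed that $p(n,2)=\Omega\big((n/\ln n)^{1/2}2^n\big)$.
Cherkashin and Kozik \cite{CK} later derived this bound in a simple way from
Pluh\'ar's random greedy coloring \cite{Pl}.

For general $r$, a uniformly random coloring shows that
$p(n,r)\ge\frac1r\left(\frac r{r-1}\right)^n$. After work of Shabanov \cite{Sh},
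Rozovskaya and Shabanov \cite{RoSh} obtained in 2012 the bound
\[
p(n,r)\ge\frac1{2r^2}\left(\frac n{\ln n}\right)^{1/2}\left(\frac r{r-1}\right)^n
\qquad\text{for } r<\frac n{2\ln n}.
\]
Cherkashin \cite{Ch} gave further lower bounds, aimed at large $r$, and the upper
bound $p(n,r)=O\big(\frac{n^2\ln r}{r}(\frac r{r-1})^n\big)$. In 2020, Akhmejanova
and Balogh \cite[Theorem 1]{AB} raised the exponent $1/2$ to $(r-1)/r$:
\begin{equation}\label{eq:AB}
p(n,r)\ge\frac1{20r^2}\left(\frac n{\ln n}\right)^{\frac{r-1}r}
\left(\frac r{r-1}\right)^n
\qquad\text{for } r\le\sqrt[3]{\frac n{100\ln n}}.
\end{equation}
The journal version \cite{ABS}, joint with Shabanov, is quoted in
\cite[Proposition 1]{AL} as giving the same bound for $3<r\le\sqrt{n/(100\ln n)}$.
Our comparisons of proofs refer to the text of \cite{AB}.

The problem also has a local form. The \emph{degree} of an edge is the number of
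edges that meet it, itself included. Let $d(n,r)$ be the least maximum edge degree
of an $n$-uniform hypergraph with no panchromatic $r$-coloring. Theorem~2 of
\cite{AB} is the analogue of \eqref{eq:AB} for $d(n,r)$ and $r>2$, with $40r^3$ in
place of $20r^2$.

\section{Our results}

Our purpose is to give a simple proof of \eqref{eq:AB}. The statement that comes out
has a better constant and covers both ranges of $r$ mentioned above.

\begin{theorem}\label{thm:main}
If $2\le r\le\sqrt{\frac n{100\ln n}}$, then
\[
p(n,r)>\frac1{9r^2}\left(\frac n{\ln n}\right)^{\frac{r-1}r}\left(\frac r{r-1}\right)^n.
\]
\end{theorem}

The same estimates improve the local bound of \cite{AB} by a factor of order $r$.

\begin{theorem}\label{thm:local}
If $2\le r\le\sqrt{\frac n{100\ln n}}$, then
\[
d(n,r)>\frac1{9r^2}\left(\frac n{\ln n}\right)^{\frac{r-1}r}\left(\frac r{r-1}\right)^n.
\]
\end{theorem}

\subsection{Methods}

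The proof in \cite{AB} runs a two-stage algorithm and traces a failure back along a
sequence of $r$ edges, called a snake ball. The bound on the probability of a snake
ball depends on how its edges overlap. Three more lemmas remove this dependence: an
inequality for a sum over permutations, a Taylor estimate, and a double count
followed by an optimization.

We make two changes. First, only $r-1$ colors are placed deliberately, each in its
own part of the vertex set, and the last color takes what is left. The color of a
vertex then does not depend on the colors of other vertices, and a failure directly
exhibits a \emph{star}: one edge together with $r-1$ edges that have taken vertices
from it. Second, the sum over all ways in which given edges can form a star sits
inside the expansion of a single product, see \eqref{eq:key}. This treats all
overlaps at once, and no counterpart of the three lemmas is needed.

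The other ingredients are known. Random orders and pairs of edges in which the last
vertex of one is the first vertex of the other come from Pluh\'ar \cite{Pl}.
Excluding short edges to confine the weights of the common vertices, and then using
the AM--GM inequality, is the method of Cherkashin and Kozik \cite{CK}. For $r=2$
our argument is essentially theirs. The closest coloring rule is that of Cherkashin
\cite[Theorem 1.3]{Ch}. He places the vertices on the 1-skeleton of a simplex with
$r$ corners, gives color $i$ to the vertex of each edge nearest to corner $i$, and
then has to exclude conflicts between pairs of edges. The use of $r$ edges that avoid
disjoint sets of weights is from \cite{AB}. Both \cite{Ch} and \cite{AB} exploit the
fact that a large overlap makes such avoidance less likely.

Section~\ref{sec:alg} defines the coloring and Section~\ref{sec:an} bounds the
probabilities of the two ways in which it can fail. The theorems are deduced in
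Sections~\ref{sec:main} and~\ref{sec:local}. The proof of Theorem~\ref{thm:main}
uses no result from the cited papers.

\section{The coloring algorithm}\label{sec:alg}

Throughout, let
\[
s=r-1,\qquad q=\frac{r-1}{r},\qquad \eps=\frac{\ln n}{n}.
\]
The assumption on $r$ says that $r^2\eps\le1/100$.

Each vertex $v$ independently chooses a uniformly random point $(j,\sigma(v))$ of
$\{1,\ldots,s\}\times[0,1/s]$. This space consists of $s$ segments of total length
$1$, so the probability that $v$ lands in a given subset is the length of that
subset. We call $\sigma(v)$ the \emph{weight} of $v$. The weights are distinct with
probability $1$, and we assume that they are. The \emph{part} $V_j$ is the set of
vertices on the $j$th segment, ordered by increasing weight. Color as follows.
\begin{enumerate}
\item For each $j\le s$ and each edge $B$ that meets $V_j$, the first vertex of
$B\cap V_j$ gets color $j$.
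\item All other vertices get color $r$.
\end{enumerate}
The parts are disjoint, so every vertex gets exactly one color.

\section{Analysis of the algorithm}\label{sec:an}

\subsection{Short edge}

Call an edge $A$ \emph{short} if at least one of the following holds:
\begin{enumerate}
\item[(a)] for some $j$, no vertex of $A\cap V_j$ has weight at most $1/r+\eps$;
\item[(b)] $A$ meets every part, and the weights of the last vertices of
$A\cap V_1,\ldots,A\cap V_s$ add up to at most $t:=q-2s\eps$.
\end{enumerate}

\begin{lemma}\label{lem:short}
A given edge is short with probability at most $rq^n/n$.
\end{lemma}

\begin{proof}
Note that $1/r+\eps\le1/s$ and $t>0$. The probability of (a) is at most
\[
s(q-\eps)^n\le sq^ne^{-\eps n}=sq^n/n.
\]
In (b) there are at most $n^s$ choices for the last vertices, and the vector
$(x_1,\ldots,x_s)$ of their weights lies in $[0,t]^s$. Given these, each of the other
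$n-s$ vertices of the edge must land in a set of length $x_1+\dots+x_s\le t$. So the
probability of (b) is at most
\[
n^s\,t^s\,t^{n-s}\le n^sq^ne^{-2s\eps n}=q^n/n^s\le q^n/n.\qedhere
\]
\end{proof}

\subsection{Star}

Consider the simplex
\[
\Delta=\left\{x\in\mathbb R^s:\ x_1,\ldots,x_s\le\tfrac1r+\eps,\quad
x_1+\dots+x_s\ge t\right\},
\]
and for $x\in\Delta$ put $x_0=1-(x_1+\dots+x_s)$. In the coordinates
$y_j=1/r+\eps-x_j$, the simplex is given by $y_j\ge0$ and $y_1+\dots+y_s\le3s\eps$.
Also $x_0\ge 1/r-s\eps$. Hence
\begin{equation}\label{eq:simplex}
\operatorname{vol}\Delta=\frac{(3s\eps)^s}{s!}\le(3e\eps)^s,
\qquad
x_0,x_1,\ldots,x_s\ge\frac1r-3s\eps\ge\frac{0.97}{r}.
\end{equation}

A tuple $(A,B_1,\ldots,B_s)$ of edges, not necessarily distinct, is a \emph{star}
if there are vertices $v_1,\ldots,v_s$ with
$(\sigma(v_1),\ldots,\sigma(v_s))\in\Delta$ such that each $v_j$ is both the last
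vertex of $A\cap V_j$ and the first vertex of $B_j\cap V_j$.

\begin{claim}\label{claim}
If no edge is short and no tuple is a star, then the coloring is panchromatic.
\end{claim}

\begin{proof}
Since (a) fails for all edges, each edge contains the colors $1,\ldots,s$, and all
vertices of these colors have weight at most $1/r+\eps$. Suppose that an edge $A$
misses color $r$. Then for each $j$ the last vertex $v_j$ of $A\cap V_j$ has color
$j$. So $\sigma(v_j)\le1/r+\eps$, and $v_j$ is the first vertex of $B_j\cap V_j$ for
some edge $B_j$. Since (b) fails for $A$, we have $\sum_j\sigma(v_j)>t$. Thus
$(A,B_1,\ldots,B_s)$ is a star, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
A given tuple $(A,B_1,\ldots,B_s)$ is a star with probability at most
$(9r^2\eps)^sq^{rn}$.
\end{lemma}

\begin{proof}
Fix $x\in\Delta$ and distinct vertices $v_j\in A\cap B_j$, and place each $v_j$ at
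the point $(j,x_j)$. For these vertices to witness a star, the vertices of $B_j$ must
avoid the piece of the $j$th segment before $v_j$, which has length $x_j$. The
vertices of $A$ must avoid the pieces after $v_1,\ldots,v_s$, which have total length
$x_0$. All these pieces are disjoint. For $u\in V$ put
\[
a_u=\begin{cases}x_0,&u\in A,\\ 0,&u\notin A,\end{cases}
\qquad\qquad
b_u=\sum_{j:\,u\in B_j}x_j,
\]
so that $a_u+b_u\le1$. A vertex $u\notin\{v_1,\ldots,v_s\}$ avoids the pieces
forbidden to it with probability $1-a_u-b_u$. By independence, the probability of a
star is at most $\int_\Delta F(x)\,dx$, where
\[
F(x)=\sum_{(v_1,\ldots,v_s)}\ \prod_{u\notin\{v_1,\ldots,v_s\}}(1-a_u-b_u)
\]
and the sum is over all tuples of distinct vertices $v_j\in A\cap B_j$.

The main step is the inequality
\begin{equation}\label{eq:key}
\begin{split}
\prod_{u\in V}(1-a_u)(1-b_u)
&=\prod_{u\in V}\Big((1-a_u-b_u)+\sum_{j:\,u\in A\cap B_j}x_0x_j\Big)\\
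&\ge F(x)\prod_{j=1}^s(x_0x_j).
\end{split}
\end{equation}
To see it, expand the second product. All terms are nonnegative, and each tuple
$(v_1,\ldots,v_s)$ has its own term: take $x_0x_j$ from the factor of $v_j$ for each
$j$, and $1-a_u-b_u$ from every other factor.

On the other hand, $1-b_u\le\prod_{j:\,u\in B_j}(1-x_j)$ and every edge has $n$
vertices. So the left side of \eqref{eq:key} is at most
\[
\prod_{j=0}^s(1-x_j)^n\le q^{rn},
\]
by the AM--GM inequality, as the $r$ numbers $1-x_0,\ldots,1-x_s$ have mean $q$.
Now \eqref{eq:simplex} gives $F(x)\le(r/0.97)^{2s}q^{rn}$ and
\[
\int_\Delta F(x)\,dx\le\left(\frac{3e}{0.97^2}\,r^2\eps\right)^sq^{rn}
\le(9r^2\eps)^sq^{rn}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $M=\frac1{9r^2}\,\eps^{-s/r}q^{-n}$ be the bound in the theorem. Since
$\eps^{-s/r}\le\eps^{-1}\le n$,
\begin{equation}\label{eq:M}
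\frac{Mq^n}{n}\le\frac1{9r^2},
\qquad\text{and also}\qquad
M^r(9r^2\eps)^sq^{rn}=\frac1{9r^2}.
\end{equation}
Suppose that $|E|\le M$. By Lemmas~\ref{lem:short} and~\ref{lem:star}, the
probability that there is a short edge or a star is at most
\[
M\cdot\frac{rq^n}{n}+M^r(9r^2\eps)^sq^{rn}\le\frac1{9r}+\frac1{9r^2}<1.
\]
By Claim~\ref{claim}, $H$ has a panchromatic $r$-coloring.\qed

\section{Local variant: proof of Theorem \ref{thm:local}}\label{sec:local}

We replace the union bound by a standard form of the Local Lemma, as is done in
\cite{AB}.

\begin{lemma}[Local Lemma \cite{EL}; see \cite{MR} for this form]\label{lem:LLL}
Let $X_1,\ldots,X_N$ be events. Suppose that for each $i$ there is a set of indices
$\Gamma_i\ni i$ such that $X_i$ is mutually independent of the events $X_l$ with
$l\notin\Gamma_i$, and $\sum_{l\in\Gamma_i}\mathbb P(X_l)\le1/4$. Then with positive
probability none of the events occurs.
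\end{lemma}

Suppose that all edge degrees are at most $M$. The bad events are ``$A$ is short'',
for each edge $A$, and ``$(A,B_1,\ldots,B_s)$ is a star'', for each tuple in which
every $B_j$ meets $A$. No other tuple can be a star. A given edge occurs in at most
$rM^s$ of these tuples, namely at most $M^s$ for each of its $r$ possible positions.

A bad event is determined by the points chosen by the vertices of at most $r$ edges,
and these edges meet at most $rM$ edges in all. The event is mutually independent of
the bad events that involve none of the latter edges. By Lemmas~\ref{lem:short}
and~\ref{lem:star} and by \eqref{eq:M}, the remaining bad events, the given one
included, have probabilities adding up to at most
\[
rM\left(\frac{rq^n}{n}+rM^s(9r^2\eps)^sq^{rn}\right)\le\frac19+\frac19<\frac14.
\]
Lemma~\ref{lem:LLL} and Claim~\ref{claim} now give a panchromatic $r$-coloring.\qed

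\begin{thebibliography}{99}

\bibitem{AB} M. Akhmejanova, J. Balogh, ``Chain method for panchromatic colorings of
hypergraphs'', arXiv:2008.03827, 2020.

\bibitem{ABS} M. Akhmejanova, J. Balogh, D. Shabanov, ``Chain method for panchromatic
colorings of hypergraphs'', \emph{Discrete Applied Mathematics}, \textbf{321}, 2022,
72--81.

\bibitem{AL} M. Akhmejanova, S. Longbrake, ``Fractional hypergraph coloring'',
arXiv:2504.12430, 2025.

\bibitem{Ch} D. Cherkashin, ``A note on panchromatic colorings'', \emph{Discrete
Mathematics}, \textbf{341}:3, 2018, 652--657; arXiv:1705.03797.

\bibitem{CK} D. Cherkashin, J. Kozik, ``A note on random greedy coloring of uniform
hypergraphs'', \emph{Random Struct. Alg.}, \textbf{47}:3, 2015, 407--413.

\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz, ``Problems and results on 3-chromatic
hypergraphs and some related questions'', \emph{Infinite and Finite Sets}, Colloq.
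Math. Soc. J\'anos Bolyai, \textbf{10}, 1975, 609--627.

\bibitem{Kost} A. Kostochka, ``On a theorem of Erd\H{o}s, Rubin, and Taylor on
choosability of complete bipartite graphs'', \emph{Electron. J. Combin.},
\textbf{9}:1, 2002, 1--4.

\bibitem{MR} M. Molloy, B. Reed, \emph{Graph Colouring and the Probabilistic Method},
Springer, 2002.

\bibitem{Pl} A. Pluh\'ar, ``Greedy colorings of uniform hypergraphs'', \emph{Random
Struct. Alg.}, \textbf{35}:2, 2009, 216--221.

\bibitem{RS} J. Radhakrishnan, A. Srinivasan, ``Improved bounds and algorithms for
hypergraph 2-coloring'', \emph{Random Struct. Alg.}, \textbf{16}:1, 2000, 4--32.

\bibitem{RoSh} A. Rozovskaya, D. Shabanov, ``Extremal problems for panchromatic
colourings of uniform hypergraphs'', \emph{Discrete Math. Appl.}, \textbf{22}:2, 2012,
185--206.

\bibitem{Sh} D. Shabanov, ``On a generalization of Rubin's theorem'', \emph{J. Graph
Theory}, \textbf{67}:3, 2011, 226--234.

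\end{thebibliography}
\end{document}
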